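\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Fixed points of coprime operator groups of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a coprime action of an elementary abelian $q$-group $A$ on a finite group $G$. We prove that if $|A|\geq q^7$ and $C_G(a)^{(d)}$ has exponent dividing $m$ whenever $1\neq a\in A$, then $G^{(D)}$ has $\{d,m,q\}$-bounded exponent for some $D=D(d,q)$. The earlier theorem of Acciarri and Shumyatsky, in which $D=d$, requires $|A|\geq q^{2^d+1}$; for smaller $A$ one cannot take $D=d$. The analogous statement for the lower central series is proved for $|A|\geq q^3$, which is best possible. The main step is to show that if $|A|\geq q^6$ and all the above centralizers are soluble of derived length at most $d$, then $G$ has $\{d,q\}$-bounded derived length.
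\end{abstract}

\maketitle

\section{Introduction}

Suppose that a noncyclic elementary abelian $q$-group $A$ acts on a finite $q'$-group $G$, and write $A^\#=A\setminus\{1\}$. The centralizers $C_G(a)$ with $a\in A^\#$ generate $G$, and many of their properties pass to $G$ once the rank of $A$ is large enough. For instance, Shumyatsky \cite{Sh} proved that if $|A|\geq q^3$ and these centralizers are nilpotent of class at most $c$, then $G$ is nilpotent of $\{c,q\}$-bounded class. As usual, a quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound depending on $a,b,\dots$ alone.

For the exponent, the basic result is due to Khukhro and Shumyatsky \cite{KS2}. It rests on Zelmanov's work on the restricted Burnside problem.

\begin{theorem}\label{KS}
If $|A|=q^2$ and the exponent of $C_G(a)$ divides $m$ for all $a\in A^\#$, then $G$ has $\{m,q\}$-bounded exponent.
\end{theorem}

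Guralnick and Shumyatsky \cite{GS} obtained a version for derived groups when $|A|=q^3$. Both results were then extended by Acciarri and Shumyatsky \cite{AS1} as follows.

\begin{theorem}\label{AS}
Let $|A|=q^r$, where $r\geq2$.
\begin{enumerate}
\item If $r\geq 2^d+1$ and the exponent of $C_G(a)^{(d)}$ divides $m$ for all $a\in A^\#$, then the exponent of $G^{(d)}$ is $\{m,q,r\}$-bounded.
\item If $r=d+1$ and the exponent of $\gamma_d(C_G(a))$ divides $m$ for all $a\in A^\#$, then the exponent of $\gamma_d(G)$ is $\{m,q,r\}$-bounded.
\end{enumerate}
\end{theorem}

Here the rank of $A$ grows with $d$, exponentially so in part (1). The same is true of the later results of \cite{AS2}, where $C_G(a)^{(d)}$ is assumed nilpotent and $r\geq 2^d+2$. The aim of this paper is to show that a fixed rank suffices for all $d$.

\begin{theorem}\label{main}
For every prime $q$ and positive integer $d$ there is a number $D=D(d,q)$ with the following property. Let an elementary abelian $q$-group $A$ of order at least $q^7$ act on a finite $q'$-group $G$. If the exponent of $C_G(a)^{(d)}$ divides $m$ for all $a\in A^\#$, then the exponent of $G^{(D)}$ is $\{d,m,q\}$-bounded.
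\end{theorem}

\begin{theorem}\label{gamma}
For every prime $q$ and positive integer $d$ there is a number $c=c(d,q)$ with the following property. Let an elementary abelian $q$-group $A$ of order at least $q^3$ act on a finite $q'$-group $G$. If the exponent of $\gamma_d(C_G(a))$ divides $m$ for all $a\in A^\#$, then the exponent of $\gamma_c(G)$ is $\{d,m,q\}$-bounded.
\end{theorem}

Note that $D$ and $c$ do not depend on $m$. Passing to a deeper term of the series is unavoidable as soon as the rank is smaller than in Theorem \ref{AS} (Example \ref{ex1}). When the rank is as in Theorem \ref{AS} nothing is lost. Indeed, the elementary Propositions 3.2 and 7.2 of \cite{AS1} then show that every factor of the series from the $d$th term on has exponent dividing $m$. Thus our theorems imply part (1) of Theorem \ref{AS} for $d\geq3$ and part (2) for $d\geq2$.

Most of the work goes into the case $m=1$, where a slightly smaller rank is enough. We know of no earlier result of this kind with a rank independent of $d$.

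\begin{theorem}\label{length}
Let an elementary abelian $q$-group $A$ of order at least $q^6$ act on a finite $q'$-group $G$. If $C_G(a)$ is soluble of derived length at most $d$ for all $a\in A^\#$, then $G$ is soluble of $\{d,q\}$-bounded derived length.
\end{theorem}

Example \ref{ex2} shows that the rank $3$ in Theorem \ref{gamma} is optimal, that Theorem \ref{main} fails for rank $3$, and that Theorem \ref{length} fails for rank $2$. We do not know the least possible ranks in the last two theorems.

As in \cite{GS} and \cite{AS1}, we work with intersections of commutator subgroups with centralizers. The $A$-special subgroups of \cite{AS1} are followed inside centralizers of ever smaller subgroups of $A$, which is what forces the rank to grow. We use subnormal closures instead. They can be iterated without shrinking the subgroup of $A$ (Lemma \ref{inherit}), and a counting argument shows that the iteration stops. Section 3 contains the facts on subnormality that we need. They are modelled on Wielandt's theorems about nilpotent residuals of subnormal subgroups (see \cite{LS}). Section 4 deals with generation, and Section 5 refines Lie ring arguments of Kreknin \cite{Kr} and of Khukhro and Shumyatsky \cite{KS1,Sh}. Theorems \ref{length}, \ref{main} and \ref{gamma} are proved in Sections 6, 7 and 8, respectively. The classification of finite simple groups enters through Theorem \ref{KS}, Lemma \ref{series} and Theorem \ref{mann}.

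\section{Preliminary results}

From now on $A$ is elementary abelian of order $q^r$, with $r\geq3$ except in the examples, and $A_1,\dots,A_s$ are its maximal subgroups. An \emph{$A$-group} is a finite $q'$-group on which $A$ acts, not necessarily faithfully. For an $A$-group $H$ and $B\leq A$ we put $H_B=C_H(B)$. For the group called $G$ we also write $G_i=G_{A_i}$.

\begin{lemma}\label{coprime}
Let $G$ be an $A$-group and $B\leq A$.
\begin{enumerate}
\item $(G/N)_B=G_BN/N$ for each $A$-invariant normal subgroup $N$.
\item If $B\neq1$, then $G$ is generated by the centralizers of the maximal subgroups of $B$, and it is their product if $G$ is nilpotent. If $B\neq A$, then $G_B$ is generated by the $G_i$ with $B\leq A_i$.
\item $G_B\cap XY=X_BY_B$ for all $A$-invariant subgroups $X,Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite[5.3.16, 6.2.2, 6.2.4]{Go}. In (3), an element $g\in G_B\cap XY$ has $|X\cap Y|$ factorizations $g=xy$. This number is prime to $q$, so $B$ fixes one of them.
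\end{proof}

\begin{lemma}\label{KSiter}
If $G$ is an $A$-group and each $G_i$ has exponent dividing $e$, then $G$ has $\{e,q,r\}$-bounded exponent.
\end{lemma}

\begin{proof}
We bound the exponent of $G_B$ by induction on $|A:B|$. If $|A:B|\geq q^2$, apply Theorem \ref{KS} to the action on $G_B$ of a subgroup of order $q^2$ of $A/B$.
\end{proof}

\begin{lemma}\label{series}
Let $G$ be an $A$-group in which $C_G(a)^{(d)}$ has exponent dividing $m$ for all $a\in A^\#$. Then $G$ has a characteristic series of $\{d,m\}$-bounded length whose factors are nilpotent or of exponent dividing $m$.
\end{lemma}

\begin{proof}
The generalized Fitting height $h^*$ of a finite group is bounded in terms of its exponent (see \cite{HH,KS3}). So $h^*(C_G(a))$ is $\{d,m\}$-bounded. By \cite{KS4} we have $h^*(G)\leq 9h^*(C_G(a))+1$. Hence $G$ has a characteristic series of bounded length in which each factor $F$ is nilpotent or a direct product of nonabelian simple groups.

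In the second case let $S$ be a simple factor of $F$. If some $a\in A$ does not normalize $S$, then $C_F(a)$ contains a diagonal copy of $S$. Otherwise some $a\in A^\#$ centralizes $S$, because coprime automorphism groups of simple groups are cyclic (see \cite[Lemma 2.4]{AS1}). Either way $S$ embeds in some $C_F(a)^{(d)}$, so the exponent of $F$ divides $m$.
\end{proof}

For $X\leq H$ let $X^H$ be the normal closure of $X$ in $H$. Put $X^{H,0}=H$ and let $X^{H,k+1}$ be the normal closure of $X$ in $X^{H,k}$. We use the following standard facts without comment (see \cite[\S13.1]{Ro}). We have $X^{H,k}=X[H,{}_kX]$, and this is the smallest subnormal subgroup of defect at most $k$ in $H$ that contains $X$. It is monotone in $X$ and in $H$, is normalized by $N_H(X)$, and is preserved by homomorphisms. If $S$ and $T$ are subnormal of defect at most $k$ and $T$ normalizes $S$, then $ST$ is subnormal of defect at most $k^2$. We also use Fitting's theorem in the form $\gamma_{2n}(ST)\leq\gamma_n(S)\gamma_n(T)$, where $S$ and $T$ are normal in $ST$.

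For a nilpotent $A$-group $G$ let $L(G)=\bigoplus_n\gamma_n(G)/\gamma_{n+1}(G)$ be the associated Lie ring. A subgroup $X$ determines the subring
$$L(G,X)=\bigoplus_n\,(X\cap\gamma_n(G))\gamma_{n+1}(G)/\gamma_{n+1}(G)$$
of order $|X|$, and $[L(G,X),L(G,Y)]\leq L(G,[X,Y])$. If $X$ is $A$-invariant, then $C_{L(G,X)}(B)=L(G,X_B)$ by Lemma \ref{coprime}(1).

Lastly, we need a theorem of Mann \cite{Ma}.

\begin{theorem}\label{mann}
If $H$ is a finite group and $H/Z(H)$ has exponent $e$, then $H'$ has $\{e\}$-bounded exponent.
\end{theorem}

\section{Closed sets of subgroups}

We first show how a subnormal subgroup is distributed among normal subgroups whose product contains it.

\begin{lemma}\label{distribute}
Let $S$ be subnormal of defect at most $k$ in a group $H$. For $v=1,\dots,u$ let $\cN_v$ be a set of at most $t$ normal subgroups of $H$ whose product contains $S$. Let $\cK$ be the set of all subgroups $N_1'\cap\dots\cap N_u'$ with $N_v\in\cN_v$, where $\cK=\{H\}$ if $u=0$. Then
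$$\gamma_c(S)\leq\prod_{K\in\cK}(S\cap K)\quad\text{for } c=1+u(t+1)+kt^u.$$
\end{lemma}

\begin{proof}
Commutation of normal subgroups is distributive over products, and any list of $t+1$ members of $\cN_v$ contains a repetition. Hence for every normal subgroup $K$ of $H$ we have
$$[K,{}_{t+1}S^H]\leq\prod_{N\in\cN_v}(K\cap N').$$
Starting from $K=H$ and using this for $v=1,\dots,u$ in turn, we see that $\gamma_{1+u(t+1)}(S)$ lies in $S\cap\prod_{K\in\cK}K$. Further, for normal subgroups $K,K^*$ of $H$ we have $[K,{}_kS]\leq S\cap K$, and so
$$[S\cap KK^*,{}_kS]\leq S\cap(S\cap K)K^*=(S\cap K)(S\cap K^*).$$
Since $S\cap K$ is normal in $S$, we can use this to split off the members of $\cK$ one at a time.
\end{proof}

To avoid keeping track of many bounds, we use the following convention in the rest of this section and in Section 6. We fix a \emph{sequence} $G=(G[n])_{n\geq1}$ of $A$-groups. A \emph{subgroup} of $G$ is a sequence $X=(X[n])$ of $A$-invariant subgroups $X[n]\leq G[n]$. Inclusion, normality and all operations on subgroups are defined termwise, and integer parameters never depend on the term. Thus $X^{(l)}=1$ means that all $X[n]$ have derived length at most $l$. Likewise $X$ is \emph{subnormal} in $H$ if $X^{H,k}=X$ for some $k$, that is, if the defects of the terms have a common bound.

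\begin{definition}
A nonempty set $\cC$ of subgroups of $G$ is \emph{closed} if it contains all subgroups of its members, and contains $XY$ whenever $X,Y\in\cC$ and $X$ normalizes $Y$.
\end{definition}

\begin{proposition}\label{closed}
Let $\cC$ be closed and $H\leq G$. Call $S\leq H$ admissible if $S$ is subnormal in $H$ and $\gamma_c(S)\in\cC$ for some $c$. Then the set $\cC^*$ of all subgroups of admissible subgroups is closed.
\end{proposition}

\begin{proof}
Subnormal subgroups of admissible subgroups are admissible. In particular, if $X\in\cC^*$, then $X^{H,k}$ is admissible for all large $k$.

First let $S,T$ be admissible, with $T$ normalizing $S$. We claim that $ST$ is admissible. It is subnormal in $H$. Take a chain
$$T=T_0\trianglelefteq T_1\trianglelefteq\dots\trianglelefteq T_k=ST.$$
Each $T_{l+1}$ is the product of its normal subgroups $T_l$ and $T_{l+1}\cap S$. By Fitting's theorem and induction on $l$, some term of the lower central series of $T_l$ belongs to $\cC$. This proves the claim.

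Now let $X,Y\in\cC^*$, with $X$ normalizing $Y$. Choose $k$ such that $X^{H,k}$ and $Q=Y^{H,k}$ are admissible. Then $X$ normalizes $Q$. Put $Q_l=[Q,{}_lX]$, so that $Q_0=Q$ and $Q_{l+1}\trianglelefteq Q_l$. All $Q_l$ are admissible. We prove that $XQ_l\in\cC^*$ by downward induction on $l$, starting from $XQ_k\leq X^{H,k}$. If $XQ_{l+1}\in\cC^*$, then $S=(XQ_{l+1})^{H,n}$ is admissible for some $n$. The subgroup $Q_l$ normalizes $XQ_{l+1}=X[Q_l,X]$, and hence it normalizes $S$. By the claim $SQ_l$ is admissible, and it contains $XQ_l$. For $l=0$ we obtain $XY\leq XQ\in\cC^*$.
\end{proof}

\section{Two generation results}

In this section and the next we deal with individual groups. The first result locates the fixed points of a nilpotent group in terms of its generators.

\begin{lemma}\label{fixedgen}
Let $E=\langle Y_1,\dots,Y_t\rangle$ be a nilpotent $A$-group, where $Y_l$ is an $A$-invariant subgroup centralized by $B_l\leq A$. Let $B\leq A$, and let $N_l$ be the normal closure of $Y_l$ in $E_{B\cap B_l}$. Then $E_B$ is the product of its normal subgroups $E_B\cap N_l$.
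\end{lemma}

\begin{proof}
These subgroups are normal in $E_B$ because $E_B\leq E_{B\cap B_l}$. Let $T$ be their product, let $L=L(E)$, and let $\bar Y_l$ be the image of $Y_l$ in $E/E'$. Then $L$ is the sum of the $A$-invariant additive subgroups $W_l=\bar Y_l+[L,\bar Y_l]$. Averaging over $B\cap B_l$, which centralizes $\bar Y_l$, gives
$$C_{W_l}(B\cap B_l)=\bar Y_l+[C_L(B\cap B_l),\bar Y_l]\leq L(E,N_l).$$
Hence $C_{W_l}(B)\leq L(E,E_B\cap N_l)$. Therefore $L(E,E_B)=\sum_lC_{W_l}(B)$ is contained in $L(E,T)$, and so $|E_B|\leq|T|$.
\end{proof}

The second result says that in a soluble group subnormal closures are controlled by the centralizers of subgroups of index $q^3$ in $A$.

\begin{proposition}\label{subgen}
Let $H$ be a soluble $A$-group of derived length at most $d$. Let $E\leq H$ and $Y\leq C_H(A_i)$ be $A$-invariant subgroups, and let $k\geq1$. Suppose that $Y^{H_B,k}\leq E$ for every $B\leq A_i$ with $|A:B|=q^3$. Then $Y^{H,2kd^2}\leq E$.
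\end{proposition}

\begin{proof}
The hypothesis passes to $A$-invariant subgroups containing $E$ and, by Lemma \ref{coprime}(1), to quotients by $A$-invariant normal subgroups. It suffices to prove that
\begin{equation}\label{onestep}
Y^{H,2kd}\leq E
\end{equation}
when $H=EV$ for an $A$-invariant abelian normal subgroup $V$. Indeed, applying this to $EH^{(l)}/H^{(l+1)}$ gives $Y^{EH^{(l)},2kd}\leq EH^{(l+1)}$, and we combine these inclusions for $l=0,\dots,d-1$.

So let $H=EV$. We may factor out the core of $E$. The subgroup $C_E(V)$ is normal in $H$, so now $C_E(V)=1$, and in particular $E\cap V=1$.

Let $B_0$ be a maximal subgroup of $A_i$ and put $S=Y^{H_{B_0},k}$. If $B$ is a maximal subgroup of $B_0$, then $S\leq Y^{H_B,k}\leq E$. As $Y^{H_B,k}$ has defect at most $k$ in $H_B$, we get
$$[V_B,{}_kS]\leq V\cap Y^{H_B,k}\leq V\cap E=1.$$
The subgroups $V_B$ are $S$-invariant and their product is $V$. Hence $[V,\gamma_k(S)]\leq[V,{}_kS]=1$, and so $\gamma_k(S)\leq C_E(V)=1$. Since $S$ contains both $Y$ and $[H_{B_0},{}_kY]$, it follows that $[H_{B_0},{}_{2k}Y]=1$.

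This holds for every maximal subgroup $B_0$ of $A_i$. Each factor $W$ of the derived series of $H$ is the product of the $Y$-invariant subgroups $W_{B_0}$, so $[W,{}_{2k}Y]=1$. Therefore $[H,{}_{2kd}Y]=1$ and $Y^{H,2kd}=Y\leq E$. This proves (\ref{onestep}).
\end{proof}

\section{A Lie-theoretic result}

Let $\Gamma$ be an elementary abelian group of order $q^r$, written additively, and let $L=\bigoplus_{\alpha\in\Gamma}L_\alpha$ be a $\Gamma$-graded Lie ring. For $U\leq\Gamma$ put $L_U=\bigoplus_{\alpha\in U}L_\alpha$. For $k\geq1$ set
$$I_k=\sum_{\Lambda}\,[L,{}_kL_\Lambda,L],$$
where $\Lambda$ runs over the subgroups of order $q$ in $\Gamma$. The $I_k$ form a descending chain of graded additive subgroups. The methods of \cite{KS1,Sh} place a bounded term of the lower central series of $L$ in the ideal generated by $I_k$. We need it to lie in $I_k$ itself.

\begin{proposition}\label{lie}
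For every $k$ there is $c=c(k,q,r)$ with $\gamma_c(L)\leq I_k$.
\end{proposition}

\begin{proof}
All numbers chosen below depend only on $q$, $r$ and the other numerical parameters involved, not on $L$ or its subrings.

\emph{Step 1.} We show that
\begin{equation}\label{almost}
[I_{3k},L]\leq I_k.
\end{equation}
Fix $\Lambda$ and put $J_n=[L,{}_nL_\Lambda]$, with $J_0=L$. The Jacobi identity gives $[J_{a+1},J_b]\leq[J_a,J_b,L_\Lambda]+[J_a,J_{b+1}]$. Applying this $2k$ times, we obtain
$$[J_{3k},L]\leq\sum_{l=0}^{2k}[J_k,J_l,{}_{2k-l}L_\Lambda]\leq J_k+[J_k,J_k].$$
Since $[J_k,J_k,L]\leq[J_k,L]$, the inclusion (\ref{almost}) follows.

\emph{Step 2.} For all $D,k$ there is $N$ such that every graded subring $H$ satisfies
\begin{equation}\label{hall}
[L,{}_NH]\leq[L,H^{(D)}]+I_k.
\end{equation}
By induction on $D$ it is enough to find, for all $n,k$, a number $N=N(n,k)$ with $[L,{}_NH]\leq[L,{}_nH']+I_k$. Take $N(0,k)=0$. Let $V=[L,{}_nH']$ and $t=q^rk+1$. The elements of $H$ induce commuting operators on $V/[V,H']$, and among any $t$ homogeneous elements some $k+1$ have the same degree. Moving these to the end shows that $[V,{}_tH]\leq[V,H']+I_k$. By (\ref{almost}) we may take $N(n+1,k)=N(n,3^tk)+t$.

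\emph{Step 3.} We prove by induction on $|U|$ that for every $k$ there is $N$ with
\begin{equation}\label{acts}
[L,{}_NL_U]\leq I_k.
\end{equation}
The case $U=\Gamma$ is the proposition, and the case $|U|\leq q$ is clear. Let $W$ have index $q$ in $U$ and assume (\ref{acts}) for $W$. Identify $U/W$ with the residues $1,\dots,q$ modulo $q$. Each graded subring $M$ of $L_U$ then decomposes as $M_1\oplus\dots\oplus M_q$, with $M_q\leq L_W$. Following the scheme of Kreknin \cite{Kr}, we prove for $j=1,\dots,q+1$ that for every $k$ there is $D$ such that
\begin{equation}\label{kreknin}
M^{(D)}\leq\sum_{j\leq i\leq q}[M,M_i]+I_k\quad\text{for all such } M.
\end{equation}

For $j=1$ take $D=1$. Assume (\ref{kreknin}) for some $j\leq q$. Let $R(M)$ be the subring generated by the $M_i$ with $j<i\leq q$, which is zero if $j=q$. The $j$th component of $[M,M_i]$ is $[M_{q+j-i},M_i]$. This lies in $R(M)$ if $j<i<q$, and it equals $[M_j,M_q]$ if $i=j$ or $i=q$. So the case $n=1$ of the following statement holds: for all $n,k$ there is $D=D(n,k)$ such that
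\begin{equation}\label{component}
(M^{(D)})_j\leq R(M)+[M_j,{}_nM_q]+I_k\quad\text{for all } M.
\end{equation}
To pass from $n$ to $n+1$, apply the case $n=1$ to $P=M^{(D(n,3k))}$. Using (\ref{almost}) and $[R(M),M_q]\leq R(M)$, we get
$$(P^{(D(1,k))})_j\leq R(M)+[P_j,M_q]+I_k\leq R(M)+[M_j,{}_{n+1}M_q]+I_k.$$
This proves (\ref{component}).

By (\ref{component}) and (\ref{acts}) for $W$, a bounded term $Q$ of the derived series of $M$ satisfies $Q_j\leq R(M)+I_{3k}$. Applying (\ref{kreknin}) to $Q$ gives
$$Q^{(D)}\leq[M,R(M)]+I_k=\sum_{j<i\leq q}[M,M_i]+I_k,$$
where the equality follows from the Jacobi identity. This is (\ref{kreknin}) for $j+1$.

For $j=q+1$ we find that $L_U^{(D)}\leq I_{3k}$ for a suitable $D$. Now (\ref{hall}) and (\ref{almost}) yield (\ref{acts}).
\end{proof}

\begin{corollary}\label{cover}
For every $k$ there is $c=c(k,q,r)$ such that for each nilpotent $A$-group $G$ and each $j$ we have
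$$G_j\cap\gamma_c(G)\leq\prod_B\,(G_j\cap\gamma_k(G_B)),$$
where $B$ runs over the subgroups of $A_j$ with $|A:B|=q^3$.
\end{corollary}

\begin{proof}
The factors are normal in $G_j$; let $T$ be their product. Let $\omega$ be a primitive complex $q$th root of unity. The Lie ring $L=L(G)\otimes\mathbb Z[\omega]$ has order prime to $q$, so it is graded by $\Gamma=\operatorname{Hom}(A,\langle\omega\rangle)$. If $U\leq\Gamma$ is the annihilator of $B\leq A$, then $L_U=L(G,G_B)\otimes\mathbb Z[\omega]$.

Let $\Delta$ be the annihilator of $A_j$. The group $I_k\cap L_\Delta$ is spanned by commutators $[x,y_1,\dots,y_k,z]$ with homogeneous entries and total degree in $\Delta$, where all $y_l$ lie in one $L_\Lambda$. If $x\in L_\beta$, then the degrees of all entries lie in $\Delta+\Lambda+\langle\beta\rangle$. So, with $c$ as in Proposition \ref{lie},
$$\gamma_c(L)\cap L_\Delta\leq\sum_{U\geq\Delta,\ |U|=q^3}(\gamma_k(L_U)\cap L_\Delta)\leq L(G,T)\otimes\mathbb Z[\omega].$$
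As $\mathbb Z[\omega]$ is free over $\mathbb Z$, it follows that $G_j\cap\gamma_n(G)\leq T(G_j\cap\gamma_{n+1}(G))$ for all $n\geq c$. Since $G$ is nilpotent, $G_j\cap\gamma_c(G)\leq T$.
\end{proof}

\section{Bounding the derived length}

In this section we prove Theorem \ref{length}. We may assume that $|A|=q^6$. By Lemma \ref{series} with $m=1$, it is enough to treat nilpotent groups. Thus, with the convention of Section 3, we fix an arbitrary sequence $G$ of nilpotent $A$-groups such that $C_G(a)^{(d)}=1$ for all $a\in A^\#$. We must show that $G^{(D)}=1$ for some $D$.

Let $\cB_i$ be the set of subgroups of order $q^3$ in $A_i$. They have index $q^3$ in $A$. Since $|A_i|=q^5$,
\begin{equation}\label{meet}
B\cap B^*\neq1\quad\text{for all } B,B^*\in\cB_i.
\end{equation}

\begin{definition}
A subgroup $Y\leq G_i$ is \emph{$i$-absorbed} by $E\leq G$ if there is $k\geq1$ such that $Y^{G_B,k}\leq E$ for all $B\in\cB_i$.
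\end{definition}

This property clearly passes to subgroups of $Y$. It is also inherited in a less obvious way.

\begin{lemma}\label{inherit}
Let $Y$ be $i$-absorbed by $E$ and let $B\in\cB_i\cap\cB_j$. Then $G_j\cap Y^{G_B,N}$ is $j$-absorbed by $E$ for all large $N$.
\end{lemma}

\begin{proof}
Let $k$ be as in the definition, $N\geq2kd^2$ and $Z=G_j\cap Y^{G_B,N}$. Take $B^*\in\cB_j$ and put $H=G_{B\cap B^*}$. By (\ref{meet}) we have $H^{(d)}=1$. Proposition \ref{subgen}, applied to $H$ and $E\cap H$, gives $Y^{H,N}\leq E$. The subgroup $Y^{H,N}$ contains $Z$ and has defect at most $N$ in $H$. Hence $Z^{G_{B^*},N}\leq Z^{H,N}\leq Y^{H,N}\leq E$.
\end{proof}

A \emph{type} is a pair $\tau=(j,f)$, where $1\leq j\leq s$ and $f$ is a map from $A_j^\#$ to $\{0,\dots,d-1\}$. There are finitely many types. For $B\in\cB_j$ the subgroup $R_{\tau,B}=\bigcap_{a\in B^\#}C_G(a)^{(f(a))}$ is a normal subgroup of $G_B$. We put
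$$E_\tau=\langle R_{\tau,B}\mid B\in\cB_j\rangle.$$
If $1\neq Z\leq G_j$, the \emph{$j$-type of $Z$} is $(j,g)$, where $g(a)$ is the largest $l$ such that $Z\leq C_G(a)^{(l)}$.

\begin{lemma}\label{types}
Let $\tau=(j,f)$ be a type.
\begin{enumerate}
\item Every subgroup of $j$-type $\tau$ is $j$-absorbed by $E_\tau$.
\item If $B\in\cB_j$, then $G_B\cap E_\tau\leq\prod_{a\in B^\#}(G_B\cap C_G(a)^{(f(a))})$, and the factors are normal in $G_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z$ has $j$-type $\tau$, then $Z^{G_B}\leq R_{\tau,B}$ for all $B\in\cB_j$.

(2) Normality holds because $G_B\leq C_G(a)$. For $B^*\in\cB_j$ use (\ref{meet}) to choose $1\neq a\in B\cap B^*$. Then the normal closure of $R_{\tau,B^*}$ in $G_{B\cap B^*}$ lies in $C_G(a)^{(f(a))}$. Now apply Lemma \ref{fixedgen} to $E_\tau$.
\end{proof}

Let $\cY(n,i)$ consist of the trivial subgroup and of all $Y\leq G_i$ that are $i$-absorbed by $E_\tau$ for at least $n$ different types $\tau$. The first coordinates of these types need not equal $i$. Let $\cC(n,i)$ be the smallest closed set containing $\cY(n,i)$.

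\begin{lemma}\label{newtype}
Let $Y\in\cY(n,i)$ and $B\in\cB_i\cap\cB_j$. Then $Y$ lies in a subnormal subgroup $S$ of $G_B$ such that $G_j\cap\gamma_c(S)\in\cC(n+1,j)$ for some $c$.
\end{lemma}

\begin{proof}
We may assume that $Y\neq1$. Let $\Sigma$ be a set of $n$ types $\tau$ for which $Y$ is $i$-absorbed by $E_\tau$. By Lemma \ref{inherit} we can choose $S=Y^{G_B,N}$ so that, for all $\tau\in\Sigma$, we have $S\leq E_\tau$ and $G_j\cap S$ is $j$-absorbed by $E_\tau$.

For each $\tau\in\Sigma$ of the form $(j,f)$ put
$$\cN_\tau=\{G_B\cap C_G(a)^{(f(a))}\mid a\in B^\#\}.$$
By Lemma \ref{types}(2) this is a set of normal subgroups of $G_B$ whose product contains $S$. Lemma \ref{distribute} provides a number $c$ and a finite set $\cK$ of normal subgroups of $G_B$ with $\gamma_c(S)\leq\prod_{K\in\cK}(S\cap K)$. By construction, for each $K\in\cK$ and each $(j,f)\in\Sigma$,
\begin{equation}\label{deeper}
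K\leq C_G(a)^{(f(a)+1)}\quad\text{for some } a\in B^\#.
\end{equation}

By Lemma \ref{coprime}(3), $G_j\cap\gamma_c(S)$ lies in the product of the subgroups $Z=G_j\cap S\cap K$, which are normal in $G_j\cap S$. So it suffices to show that each nontrivial $Z$ belongs to $\cY(n+1,j)$. We know that $Z$ is $j$-absorbed by $E_\tau$ for all $\tau\in\Sigma$. By Lemma \ref{types}(1) it is also $j$-absorbed by $E_\sigma$, where $\sigma$ is its $j$-type. Finally, (\ref{deeper}) shows that $\sigma\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
We prove by induction on $n$ that there is $D$ with
\begin{equation}\label{induction}
G_i\cap G^{(D)}\in\cC(n,i)\quad\text{for all } i.
\end{equation}
If $n$ exceeds the number of types, then $\cC(n,i)=\{1\}$, so this gives $G^{(D)}=1$ by Lemma \ref{coprime}(2).

For $n=0$ take $D=0$. Assume (\ref{induction}) and put $M=G^{(D)}$. Fix $j$ and $B\in\cB_j$. By Lemma \ref{coprime}(3) the set
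$$\cC=\{X\leq G_B\mid G_j\cap X\in\cC(n+1,j)\}$$
is closed. Let $\cC^*$ be the closed set obtained from $\cC$ and $H=G_B$ in Proposition \ref{closed}. If $B\leq A_i$, then Lemma \ref{newtype} says that $\cY(n,i)\subseteq\cC^*$. Hence $\cC(n,i)\subseteq\cC^*$, and in particular $G_i\cap M\in\cC^*$.

By Lemma \ref{coprime}(2), the subgroup $(M_B)^{(l)}$ is obtained from $(M_B)^{(l+1)}$ by multiplying successively by the subgroups $G_i\cap(M_B)^{(l)}$ with $B\leq A_i$. These belong to $\cC^*$, and each partial product is normal in $(M_B)^{(l)}$. Since $(M_B)^{(d)}=1$, downward induction on $l$ gives $M_B\in\cC^*$. Therefore
$$G_j\cap\gamma_k(M_B)\in\cC(n+1,j)$$
for some $k$, which we can choose to be the same for all $j$ and $B$.

For fixed $j$ these subgroups are normal in $G_j\cap M$, so their product over $B\in\cB_j$ belongs to $\cC(n+1,j)$. By Corollary \ref{cover}, applied to $M$, there is $c$ such that $G_j\cap\gamma_c(M)\in\cC(n+1,j)$ for all $j$. As $G^{(D+c)}\leq\gamma_c(M)$, the induction is complete.
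\end{proof}

\section{Proof of the main theorem}

We now return to individual groups.

\begin{definition}
Let $G$ be an $A$-group. An $A$-invariant subgroup $X\leq G_i$ is \emph{$(i,e)$-tame} in $G$ if $X^{G_B}$ has exponent dividing $e$ for every maximal subgroup $B$ of $A_i$.
\end{definition}

The next two lemmas give conditions under which the whole normal closure of a tame subgroup has bounded exponent.

\begin{lemma}\label{tame1}
Let $H$ be an $A$-group with a series of $A$-invariant normal subgroups of length $l$ whose factors are abelian or of exponent dividing $e$. If $X$ is $(i,e)$-tame in $H$, then $X^H$ has $\{e,l\}$-bounded exponent.
\end{lemma}

\begin{proof}
Put $N=X^H$. An abelian factor $V$ of the series is the product of the subgroups $V_B$, where $B$ is maximal in $A_i$. For $v\in V_B$ and $x\in X$ the commutator $[v,x]$ is the image of an element of $X^{H_B}$, so $[v^e,x]=[v,x]^e=1$. Hence $X$, and therefore $N$, centralizes $V^e$.

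It follows that $N$ has a normal series of length at most $2l$ whose factors are central in $N$ or of exponent dividing $e$. Also $N/N'$ has exponent dividing $e$. We now bound the exponents of the quotients of $N$ by the terms of this series, starting from the top and using Theorem \ref{mann} at each central factor.
\end{proof}

\begin{lemma}\label{tame2}
Let $G$ be a nilpotent $A$-group. Assume that either
\begin{enumerate}
\item $r\geq4$ and $C_G(a)^{(d)}$ has exponent dividing $m$ for all $a\in A^\#$, or
\item $r\geq3$ and $\gamma_d(C_G(a))$ has exponent dividing $m$ for all $a\in A^\#$.
\end{enumerate}
If $X$ is $(i,e)$-tame in $G$, then $X^G$ has $\{d,e,m,q,r\}$-bounded exponent.
\end{lemma}

\begin{proof}
Let $B$ be a common maximal subgroup of $A_i$ and $A_j$, where $j=i$ is allowed. We claim that $Z=G_j\cap X^{G_B}$ is $(j,e^*)$-tame for some $\{d,e,m\}$-bounded $e^*$. Let $B^*$ be maximal in $A_j$. In case (1) we have $B\cap B^*\neq1$, so for $H=G_{B\cap B^*}$ the exponent of $H^{(d)}$ divides $m$. By Lemma \ref{tame1} the subgroup $X^H$ has bounded exponent, and it contains $Z^{G_{B^*}}$. In case (2) the group $Z^{G_{B^*}}$ is generated by elements of order dividing $e$, and the $d$th term of its lower central series has exponent dividing $m$. Hence its exponent divides $me^d$. This proves the claim.

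Put $\cX_0=\{(i,X)\}$. Let $\cX_{n+1}$ consist of all pairs $(j,G_j\cap Y^{G_B})$, where $(h,Y)\in\cX_n$ and $B$ is a common maximal subgroup of $A_h$ and $A_j$. By the claim, the set $\cX_s$ consists of boundedly many pairs $(h,Y)$ in which $Y$ is $(h,e_1)$-tame, for some bounded $e_1$.

Let $E(n)$ be generated by the subgroups occurring in $\cX_n$. If $(h,Y)\in\cX_n$ and $B$ is maximal in $A_h$, then $Y^{G_B}\leq E(n+1)$ by Lemma \ref{coprime}(2). Every $G_j$ lies in such a $G_B$. Hence $E(n)^g\leq E(n+1)$ for all $g\in G_1\cup\dots\cup G_s$. Since $G$ is the product of $G_1,\dots,G_s$, we conclude that $X^G=E(s)$.

By Lemma \ref{fixedgen}, each $G_j\cap E(s)$ is a product of $|\cX_s|$ normal subgroups of exponent dividing $e_1$. So it has bounded exponent, and Lemma \ref{KSiter} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $|A|=q^7$. Consider the subgroups
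$$X=G_i\cap(G_C)^{(d)},\quad\text{where } C\leq A_i \text{ and } |C|=q^2.$$
Their number is $\{q\}$-bounded. A maximal subgroup $B$ of $A_i$ contains some $a\in C^\#$, and then $X^{G_B}\leq C_G(a)^{(d)}$. Thus $X$ is $(i,m)$-tame.

Let $N$ be the product of the normal closures $X^G$, and put $\bar G=G/N$. By Lemma \ref{coprime}, $(\bar G_C)^{(d)}=1$ for every subgroup $C$ of order $q^2$ in $A$. For $a\in A^\#$ apply Theorem \ref{length} to the action of $A/\langle a\rangle$ on $C_{\bar G}(a)$. It shows that $C_{\bar G}(a)$ has $\{d,q\}$-bounded derived length. A second application, to $\bar G$ itself, gives $G^{(D)}\leq N$ with $D=D(d,q)$. It remains to bound the exponent of each $X^G$.

If $G$ is nilpotent, this is Lemma \ref{tame2}. So the theorem holds for nilpotent groups. In the general case we apply it to the nilpotent factors of the series in Lemma \ref{series}. We obtain a characteristic series of $G$ of $\{d,m,q\}$-bounded length whose factors are abelian or of $\{d,m,q\}$-bounded exponent. Now Lemma \ref{tame1} bounds the exponent of $X^G$.
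\end{proof}

\section{The lower central series and examples}

\begin{proof}[Proof of Theorem \ref{gamma}]
We may assume that $|A|=q^3$. Consider the subgroups $X=G_i\cap\gamma_d(C_G(a))$, where $a\in A_i^\#$. If $B$ is maximal in $A_i$, then $B\neq1$. So $X^{G_B}$ is generated by elements of order dividing $m$, and $\gamma_d(X^{G_B})$ has exponent dividing $m$. Hence $X$ is $(i,m^{d+1})$-tame.

Let $N$ be the product of the subgroups $X^G$. By Lemma \ref{coprime} we have $\gamma_d(C_{G/N}(a))=1$ for all $a\in A^\#$. The theorem of \cite{Sh} quoted in the introduction gives $\gamma_c(G)\leq N$ with $c=c(d,q)$.

If $G$ is nilpotent, then $N$ has $\{d,m,q\}$-bounded exponent by Lemma \ref{tame2}. In general Lemma \ref{series} applies, since $C_G(a)^{(d)}\leq\gamma_d(C_G(a))$. Using the nilpotent case, we refine its series to one of bounded length whose factors are abelian or of bounded exponent. Then Lemma \ref{tame1} bounds the exponent of each $X^G$, and hence that of $N$.
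\end{proof}

We end with the examples mentioned in the introduction. In both, $p$ is a prime with $p\equiv1\pmod q$, and $\omega\in\F_p$ has multiplicative order $q$.

\begin{example}\label{ex1}
Let $n\geq r$ and let $G$ be the group of upper unitriangular matrices of degree $n+1$ over $\F_p$. Let $A$ be a group of order $q^r$ of matrices $\operatorname{diag}(1,\omega^{e_1},\dots,\omega^{e_n})$, acting by conjugation. For $a\in A^\#$ the centralizer $C_G(a)$ is a direct product of unitriangular groups of degree at most $n$. So $\gamma_n(C_G(a))=1$, whereas $\gamma_n(G)$ has order $p$. If $n=2^d$, then $C_G(a)^{(d)}=1$ and $G^{(d)}=\gamma_n(G)$. Since $p$ is arbitrarily large, we cannot take $D=d$ in Theorem \ref{main} when $r\leq2^d$, nor $c=d$ in Theorem \ref{gamma} when $r\leq d$.
\end{example}

\begin{example}\label{ex2}
Let $R$ be the maximal ideal of the ring
$$\F_p[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2),$$
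and let $H=1+M_q(R)$. Every $z\in R$ satisfies $z^p=0$. So the entries of a matrix in $M_q(R)$ generate a nilpotent ring of index at most $q^2(p-1)+1\leq p^3$, and $H$ has exponent dividing $p^3$. The Lie ring of the filtration $1+M_q(R^k)$ is $\mathfrak{gl}_q(\F_p)\otimes R$. As $\mathfrak{sl}_q(\F_p)$ is perfect, $H^{(l)}\neq1$ whenever $2^l\leq n$.

Let $x=\operatorname{diag}(1,\omega,\dots,\omega^{q-1})$ and let $y$ be the matrix of the cyclic shift of coordinates. Conjugation by $x$ and $y$ generates an elementary abelian group $A_0$ of order $q^2$ acting on $H$. Each nonscalar $x^iy^j$ has $q$ distinct eigenvalues, so $C_H(a)$ is abelian for all $a\in A_0^\#$. Since $p$ and $n$ are arbitrarily large, Theorems \ref{gamma} and \ref{length} fail for rank $2$.

Now fix $p$, take another prime $\ell\equiv1\pmod q$, and let $G=V\rtimes H$, where $V=\F_\ell H$ is the regular module. The group $A_0$ acts naturally on $G$. Let $b$ centralize $H$ and act on $V$ as a scalar of order $q$, and put $A=A_0\times\langle b\rangle$. If $1\neq a\in\langle b\rangle$, then $C_G(a)=H$. For all other $a\in A^\#$ the centralizer $C_G(a)$ is metabelian. Thus $C_G(a)''$ always has exponent dividing $p^3$. On the other hand, if $2^D\leq n$, then $G^{(D)}$ contains the nontrivial $\ell$-group $[V,H^{(D)}]$. Hence Theorem \ref{main} fails for rank $3$, already when $d=2$.
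\end{example}

\end{document}
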